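\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}

\title[Failure of the subspace criterion]{Failure of the subspace criterion for \(\Lambda(q)\) sets over \(\mathbb F_2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If a set \(E\) of Walsh characters is a \(\Lambda(q)\) set, \(q>2\), then \(|E\cap V|\le C|V|^{2/q}\) for every finite affine subspace \(V\). We prove that this condition of Rudin is insufficient for every \(q>2\), even with a slightly smaller exponent. For small \(q\) it gives no norm comparison at all: there is a set with \(|E\cap V|\le C|V|^{3/4}\) that is not \(\Lambda(p)\) for any \(p>0\) and contains the spectrum of a nonzero singular measure. There is also a set with exponent \(0.636\) that is not \(\Lambda(2)\). These two examples are built from the Boolean points of random ternary codes. A list bound and an entropy-halving argument control their intersections with all binary subspaces, while the ternary structure concentrates their Fourier transforms. We also find sets with \(|A+A|\le|A|^{2-\eta}\) and \(|A\cap V|\le C|V|^{1/2-\eta}\) for all \(V\). Their doubling is not forced by density in any subspace. The exponents are not claimed to be optimal.
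\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let \(\F_2^\infty\) be the space of finitely supported binary sequences. Its elements index the Walsh characters \(w_x(\xi)=(-1)^{x\cdot\xi}\) of the Cantor group \(\F_2^{\mathbb N}\), which carries its Haar probability measure. For \(p>0\), a set \(E\subseteq\F_2^\infty\) is a \(\Lambda(p)\) set if, for some and hence every \(r\in(0,p)\), there is a constant \(K\) with \(\|f\|_p\le K\|f\|_r\) for all \(f\) in the span of \(\{w_x:x\in E\}\). For \(0\le\theta\le1\), put
\begin{equation}\label{eq:mesh}
\mm_\theta(E)=\sup_V\frac{|E\cap V|}{|V|^\theta},
\end{equation}
where \(V\) runs over all finite affine subspaces. We call \(E\) \emph{\(\theta\)-thin} if \(\mm_\theta(E)<\infty\).

A \(\Lambda(q)\) set with \(q>2\) is \((2/q)\)-thin. Indeed, \(\sum_{x\in E\cap V}w_x\) has \(L^2\) norm \(|E\cap V|^{1/2}\), and it has modulus \(|E\cap V|\) on a set of measure at least \(1/|V|\). We prove that the converse fails at every exponent, and that it can fail completely.

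\begin{theorem}[Failure of the subspace criterion]\label{thm:main}
The following hold in \(\F_2^\infty\).
\begin{enumerate}
\item For every \(q>2\), there are \(\theta<2/q\) and a \(\theta\)-thin set that is not \(\Lambda(q)\).
\item For \(\theta_0=\frac12\log_2(1+\sqrt2)=0.6357\ldots\), there is a \(\theta_0\)-thin set that is not \(\Lambda(2)\).
\item There is a \(\frac34\)-thin set that is not \(\Lambda(p)\) for any \(p>0\) and contains the Fourier spectrum of a nonzero singular signed measure.
\end{enumerate}
\end{theorem}

The set in (2) passes the subspace test for \(\Lambda(3)\), and the set in (3) passes it for \(\Lambda(8/3)\). In each case one constant serves for subspaces of all dimensions, whether or not they are aligned with the coordinates. Theorem~\ref{thm:doubling} gives a counterpart for sumsets: for some \(\eta>0\), there are arbitrarily large finite sets \(A\) with
\begin{equation}\label{eq:doubling}
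|A+A|\le|A|^{2-\eta},\qquad \mm_{1/2-\eta}(A)=O(1).
\end{equation}

\subsection{Context and earlier work}\label{sec:1.1}

The necessary condition above is the Walsh form of Rudin's bound for \(\Lambda(q)\) sets on arithmetic progressions \cite{Rudin}. See \cite{Hajela} for constructions of \(\Lambda(q)\) sets in \(\F_2^\infty\). Two classical results suggest that the condition might be sufficient in this group. Sidon sets, in the sense of harmonic analysis, are characterized by the bound \(|E\cap V|=O(1+\dim V)\) \cite{MM}. Also, Bourgain \cite{Bourgain} showed that a typical choice of \(N^{2/q}\) among \(N\) characters has bounded \(\Lambda(q)\) constant. For small exponents, Hare \cite{Hare} proved that a \(\Lambda(p)\) set, \(p>0\), cannot contain parallelepipeds of arbitrarily large dimension.

Recent inverse theorems also find a subspace behind every sufficiently large failure of additive independence. Gowers, Green, Manners, and Tao \cite{GGMT} treat small doubling. Cohen and Zakharov \cite{CZ} show that a set with \(|A+A|\le|A|^{2-\eta}\) has \(|A|^{\eta-\alpha}\) points in an affine subspace of dimension \(O_\alpha(\log|A|)\). Park \cite{Park} obtains the dimension coefficient \(2^{320/\alpha}\) from an entropy quotient theorem whose exponential order is optimal. Leng and Mili\'cevi\'c \cite{LM} treat higher energies.

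These theorems allow \(A\) to be sparse in the subspace they find. Counting pairs forces coincidences among the sums from \(A\cap V\) only when \(|A\cap V|\) exceeds the order of \(|V|^{1/2}\). The examples in \eqref{eq:doubling} show that no inverse theorem for moderate doubling can always reach this density.

\subsection{Ternary level sets and the proof mechanism}\label{sec:1.2}

Identify \(\F_2^n\) with \(\{0,1\}^n\). Given \(\mu>0\), put \(m=\lceil\mu n/\ln3\rceil\) and \(M=3^m\), so that \(e^{\mu n}\le M<3e^{\mu n}\). A \emph{random ternary map of rate \(\mu\)} and its \emph{level sets} are
\begin{equation}\label{eq:hash}
\phi(x)=\sum_{i:\,x_i=1}\phi_i,\qquad A_b=\{x\in\{0,1\}^n:\phi(x)=b\},
\end{equation}
where \(\phi_1,\ldots,\phi_n\) are independent and uniform in \(\F_3^m\). The main finite statement is the following.

\begin{theorem}[Thin level sets with small Fourier support]\label{thm:level}
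There is an absolute constant \(C\) such that a random ternary map of rate \(0.176\) has the following properties with probability \(1-o(1)\) as \(n\to\infty\). For every \(b\), we have \(\mm_{3/4}(A_b)\le C\), and \(\sum_{x\in A_b}w_x\) vanishes outside a set of measure at most \(e^{-n/200}\).
\end{theorem}

The largest level set has at least \(\frac13\,2^{0.746n}\) points, so the exponent \(3/4\) is nearly optimal for these sets.

The Fourier assertion follows by expanding in ternary characters. For thinness, we use that a binary sum \(x+y\) of two points of \(A_b\) determines the value of \(\phi\) on two separate pieces of \(x\): the piece where \(x\) and \(y\) agree, and the piece where they differ. Each piece has at most about half the coordinate entropy of \(x\). After two such splittings, the entropy is below the rate of \(\phi\), and only boundedly many candidates remain.

Several ingredients are adapted from earlier work. The list bound in Section~\ref{sec:3} uses the independent-subset argument of Zyablov and Pinsker for random linear codes; see \cite{GHK}. Section~\ref{sec:4} uses the pinning lemma of Montanari \cite{Montanari} and Raghavendra and Tan \cite{RT}. The measure in Section~\ref{sec:7} is a modified Riesz product. Its increments are flat for one value of a parameter and peaked for the others, an idea used by Bonami and R\'ev\'esz \cite{BR} for polynomials with large gaps. Section~\ref{sec:8} uses the familiar combination of Cartesian powers and random thinning. We prove each of these steps in the form needed.

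\subsection{Significance and limitations}\label{sec:1.3}

Theorem~\ref{thm:main} shows that the subspace characterization of Sidon sets has no analogue at Rudin's exponent for any \(q>2\). Part (3) also shows that a power saving in every subspace implies no uncertainty principle: a Walsh polynomial with such a spectrum may be supported on a set of arbitrarily small measure. The set in (3) contains no affine subspace of large dimension, so the converse of Hare's theorem fails in \(\F_2^\infty\).

These results are counterexamples, and they fall short of a characterization. In particular, we do not decide whether a sufficiently small exponent \(\theta\) forces the \(\Lambda(q)\) property. Proposition~\ref{prop:positive} records what \cite{Park} gives in that direction. No inverse theorem is used elsewhere in the paper.

\section{Subspace counts and entropy tools}\label{sec:2}

Sums of binary vectors are taken over \(\F_2\) unless stated otherwise. We write \(|x|\) for Hamming weight and \(x\wedge y\) for the coordinatewise product. Entropies are in nats, except in Section~\ref{sec:8.3}.

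\subsection{Products and unions}

\begin{lemma}[Products]\label{lem:product}
For finite sets \(B,B'\), we have \(\mm_\theta(B\times B')\le\mm_\theta(B)\,\mm_\theta(B')\).
\end{lemma}

\begin{proof}
Let \(V_1\) be the projection of an affine subspace \(V\) to the first factor. The fibers of \(V\) over \(V_1\) are affine subspaces of size \(|V|/|V_1|\). At most \(\mm_\theta(B)|V_1|^\theta\) of them lie over \(B\), and each contains at most \(\mm_\theta(B')(|V|/|V_1|)^\theta\) points of \(B'\).
\end{proof}

\begin{lemma}[Triangular unions]\label{lem:union}
Let \(\theta>0\). Divide the coordinates into consecutive finite blocks, and let \(\pi_j\) be the projection to block \(j\). Suppose that each \(E_j\) is supported on the first \(j\) blocks, that \(\pi_j\) is injective on \(E_j\), that \(0\notin\pi_jE_j\), and that \(\mm_\theta(\pi_jE_j)\le C\). Then \(\bigcup_jE_j\) is \(\theta\)-thin.
\end{lemma}

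\begin{proof}
Let \(W\) be the linear span of a finite affine subspace \(V\), so \(|W|\le2|V|\). Let \(W_j\) be the image under \(\pi_j\) of the vectors of \(W\) supported on the first \(j\) blocks. Then \(\prod_j|W_j|=|W|\), and
\[
|E_j\cap V|\le|\pi_jE_j\cap W_j|\le\frac{C}{1-2^{-\theta}}\bigl(|W_j|^\theta-1\bigr).
\]
This includes the case \(W_j=0\), when the intersection is empty. Now sum over \(j\), using \(\sum_j(a_j-1)\le\prod_ja_j\) for \(a_j\ge1\).
\end{proof}

\subsection{Entropy and cost}

Let \(h(p)=-p\ln p-(1-p)\ln(1-p)\). We use the standard bounds
\begin{equation}\label{eq:h}
4\ln2\cdot p(1-p)\le h(p)\le2\ln2\cdot\sqrt{p(1-p)};
\end{equation}
see \cite{Topsoe}. Two independent Bernoulli bits with parameter \(p\) agree with probability \(\sigma=p^2+(1-p)^2\). The entropy of their common value, weighted by this probability, is
\[
\psi(p)=\sigma\,h(p^2/\sigma).
\]

\begin{lemma}[Entropy of agreement]\label{lem:psi}
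For \(0\le p\le1\),
\begin{equation}\label{eq:psi}
\psi(p)\le2\ln2\cdot p(1-p)\le\tfrac12h(p),\qquad \psi(p)\le\tfrac{10}{11}p.
\end{equation}
\end{lemma}

\begin{proof}
The first two inequalities follow from \eqref{eq:h}. For the last, we claim that \(\ln(1+s^2)\le5s/6\) for \(s\ge0\). The difference of the two sides vanishes at zero and tends to \(-\infty\). Its only interior local maximum is at \(s=(6+\sqrt{11})/5\), where \(\ln(1+s^2)<1.5<5s/6\). This proves the claim. For \(0<p<1\), the claim and \(\ln(1+s^2)\le s^2\) give
\begin{align*}
\psi(p)&=p^2\ln\Bigl(1+\frac{(1-p)^2}{p^2}\Bigr)+(1-p)^2\ln\Bigl(1+\frac{p^2}{(1-p)^2}\Bigr)\\
&\le p\Bigl(\tfrac56(1-p)+\min\bigl\{p,\tfrac56(1-p)\bigr\}\Bigr).
\end{align*}
The last bracket is largest at \(p=5/11\), where it equals \(10/11\).
\end{proof}

We say that \(Z\subseteq\{0,1\}^n\) has \emph{cost at most \(s\)} if some product probability measure \(P\) satisfies \(P(z)\ge e^{-sn}\) for all \(z\in Z\). Point masses are allowed as factors. The property passes to subsets, and every set has cost at most \(\ln2\). If \(Z\) has cost at most \(s\), and \(X\) is any \(Z\)-valued random vector with \(p_i=\Pr(X_i=1)\), then Gibbs' inequality in each coordinate gives
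\begin{equation}\label{eq:gibbs}
\sum_ih(p_i)\le\E\bigl[-\ln P(X)\bigr]\le sn.
\end{equation}

\section{A list bound for random ternary maps}\label{sec:3}

\begin{lemma}[Bounded lists]\label{lem:list}
Let \(0<\tau<\mu\). There is a constant \(C=C(\tau,\mu)\) such that, for a random ternary map of rate \(\mu\), the following holds with probability at least \(1-e^{-n}\). Every subset of a level set with cost at most \(\tau\) has at most \(C\) elements.
\end{lemma}

\begin{proof}
Choose an integer \(t\ge2\) with \((\mu-\tau)t\ge\mu+1+\ln(t+1)\). For a tuple \((x^1,\ldots,x^t)\) of Boolean vectors, let \(k_i\) be the number of its members with a one in coordinate \(i\). Call the tuple \emph{admissible} if it is affinely independent over \(\F_3\) and \(\sum_ih(k_i/t)\le\tau n\).

There are at most \((t+1)^n\) sequences \((k_i)\). Each arises from
\[
\prod_i\binom t{k_i}\le\exp\Bigl(t\sum_ih(k_i/t)\Bigr)
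\]
tuples. Hence at most \((t+1)^ne^{\tau tn}\) tuples are admissible. By affine independence, \(\phi\) is constant on a given admissible tuple with probability \(M^{-(t-1)}\le e^{-\mu(t-1)n}\). By the choice of \(t\), with probability at least \(1-e^{-n}\), no admissible tuple lies in a level set.

A set of more than \(3^{t-2}\) points contains \(t\) points that are affinely independent over \(\F_3\). If the set has cost at most \(\tau\), these points form an admissible tuple, by \eqref{eq:gibbs} applied to their uniform law. Thus \(C=3^{t-2}\) suffices.
\end{proof}

The conclusion holds simultaneously for all product measures. This allows us to choose those measures after seeing both \(\phi\) and a binary subspace.

\section{Splitting a typical pair}\label{sec:4}

\begin{lemma}[Concentration after pinning]\label{lem:pin}
For \(0<\varepsilon<1\), there is \(c=c(\varepsilon)>0\) with the following property. For every nonempty \(Z\subseteq\{0,1\}^n\), there are a subset \(Z'\subseteq Z\), probability laws \(R_1,\ldots,R_n\) on \(\{0,1\}\), and a set \(\mathcal G\subseteq Z'\times Z'\) with \(|\mathcal G|\ge c|Z|^2\), such that every \((x,y)\in\mathcal G\) satisfies
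\begin{equation}\label{eq:pin}
|x+y|\le\sum_i2p_i(1-p_i)+\varepsilon n,\qquad
\sum_{i:\,x_i=y_i}-\ln R_i(x_i)\le\sum_i\psi(p_i)+\varepsilon n.
\end{equation}
Here \(p_i\) is the proportion of points of \(Z'\) with a one in coordinate \(i\).
\end{lemma}

\begin{proof}
Let \(T\) be a large integer, let \(X\) be uniform on \(Z\), and draw indices \(i_1,i_2,\ldots\) independently and uniformly from \(\{1,\ldots,n\}\). The numbers
\[
a_s=\E_{i_1,\ldots,i_{s+1}}H(X_{i_{s+1}}\mid X_{i_1},\ldots,X_{i_s})
\]
lie in \([0,1]\), and \(a_s-a_{s+1}\) is the mean of \(I(X_{i_{s+1}};X_{i_{s+2}}\mid X_{i_1},\ldots,X_{i_s})\). Some \(s<T\) has \(a_s-a_{s+1}\le1/T\). Hence there is a set \(J\) of fewer than \(T\) coordinates with
\[
n^{-2}\sum_{i,j}I(X_i;X_j\mid X_J)\le1/T.
\]
The values of \(X_J\) of probability less than \(2^{-T}\) have total probability at most \(1/2\). So one value defines a subset \(Z'\) with \(|Z'|\ge2^{-T}|Z|\) on which the mean pairwise mutual information is at most \(2/T\).

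Now let \(X,Y\) be independent and uniform on \(Z'\), and put \(W_i=(X_i,Y_i)\). Then \(I(W_i;W_j)=2I(X_i;X_j)\). If \(|g_i|\le B\) for all \(i\), Pinsker's inequality and concavity of the square root give
\begin{equation}\label{eq:var}
\operatorname{Var}\sum_ig_i(W_i)\le\sum_{i,j}B^2\sqrt{2I(W_i;W_j)}\le2B^2n^2\sqrt{2/T}.
\end{equation}

Let \(R_i\) be the mixture of the law of \(X_i\) given \(X_i=Y_i\), with weight \(1-\varepsilon/4\), and the uniform law, with weight \(\varepsilon/4\). Both left sides in \eqref{eq:pin} have the form in \eqref{eq:var}, with \(B=\ln(8/\varepsilon)\). The first has mean \(\sum_i2p_i(1-p_i)\). The second has mean at most
\[
\sum_i\psi(p_i)-n\ln(1-\varepsilon/4)\le\sum_i\psi(p_i)+\varepsilon n/2.
\]
For \(T\) large in terms of \(\varepsilon\), Chebyshev's inequality shows that each bound in \eqref{eq:pin} fails with probability at most \(1/4\). Let \(\mathcal G\) consist of the pairs satisfying both, and take \(c=2^{-2T-1}\).
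\end{proof}

Let \(V\subseteq\F_2^n\) be an affine subspace with direction space \(V_0\). For \(u\in V_0\), let \(V(u)\) be the space of vectors in \(V_0\) whose support is contained in that of \(u\).

\begin{lemma}[Two pieces of a pair]\label{lem:split}
Let \(Z\subseteq A_b\cap V\) be nonempty, and apply Lemma~\ref{lem:pin}. Fix \(u\in V_0\). For each \((x,y)\in\mathcal G\) with \(x+y=u\), put \(o=x\wedge y\) and \(v=x\wedge u\). Then \((o,v)\) determines \((x,y)\), and the following hold.
\begin{enumerate}
\item The vectors \(o\) lie in one level set and in an affine subspace of size \(|V|/|V(u)|\). They form a set of cost at most \(n^{-1}\sum_i\psi(p_i)+\varepsilon\).
\item For each fixed \(o\), the vectors \(v\) lie in one level set and in a coset of \(V(u)\). They form a set of cost at most \(n^{-1}|u|\ln2\).
\end{enumerate}
\end{lemma}

\begin{proof}
The vector \(x\) is the disjoint union of \(o\) and \(v\), and \(y=x+u\). Over the integers, \(x+y=2o+u\). Thus \(2b=2\phi(o)+\phi(u)\) in \(\F_3^m\), which gives
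\[
\phi(o)=b+\phi(u),\qquad \phi(v)=b-\phi(o)=-\phi(u).
\]
The vector \(o\) is the image of \(x\) under the linear map that erases the support of \(u\). The kernel of this map on \(V_0\) is \(V(u)\), which proves both assertions about subspaces.

For the cost in (1), take \(R_i\) off the support of \(u\) and the point mass at zero on it, and use \eqref{eq:pin}. For the cost in (2), take the uniform measure on vectors supported within \(u\).
\end{proof}

\section{Cost halving and thinness}\label{sec:5}

For a fixed map \(\phi\), let \(K(s,\theta)\) be the maximum of \(\mm_\theta(Z)\) over all subsets \(Z\) of level sets with cost at most \(s\). Since \(\mm_0(Z)=|Z|\), Lemma~\ref{lem:list} bounds \(K(\tau,0)\).

\begin{proposition}[Cost halving]\label{prop:halve}
If \(0<s'<2s\) and \(0\le\theta\le1\), then
\[
K\bigl(s',\tfrac{1+\theta}2\bigr)\le C(s,s')\,K(s,\theta).
\]
\end{proposition}

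\begin{proof}
Let \(Z\subseteq A_b\cap V\) be nonempty with cost at most \(s'\). Apply Lemma~\ref{lem:split} with \(\varepsilon=\min\{1/2,\,s-s'/2\}\). By \eqref{eq:psi} and \eqref{eq:gibbs},
\[
\sum_i\psi(p_i)\le\ln2\sum_i2p_i(1-p_i)\le s'n/2.
\]
Together with \eqref{eq:pin}, this shows that both costs in Lemma~\ref{lem:split} are at most \(s\), whenever \(u\) is the sum of a pair in \(\mathcal G\). The number of pairs in \(\mathcal G\) with sum \(u\) is therefore at most
\[
K(s,\theta)\bigl(|V|/|V(u)|\bigr)^\theta\cdot K(s,\theta)|V(u)|^\theta=K(s,\theta)^2|V|^\theta.
\]
Summing over \(u\in V_0\) gives \(c|Z|^2\le K(s,\theta)^2|V|^{1+\theta}\).
\end{proof}

\begin{corollary}[Full level sets]\label{cor:dense}
For a random ternary map of rate \(0.176\), with probability \(1-o(1)\), every level set satisfies \(\mm_{3/4}(A_b)\le C\), where \(C\) is absolute.
\end{corollary}

\begin{proof}
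Lemma~\ref{lem:list} bounds \(K(0.174,0)\). Proposition~\ref{prop:halve} then bounds \(K(0.347,1/2)\). Since \(\ln2<0.694\), a second application bounds \(K(\ln2,3/4)\).
\end{proof}

For vectors of small weight, one of the two pieces is already confined to a bounded list after the first splitting.

\begin{corollary}[Level sets in a Hamming sphere]\label{cor:sparse}
Fix an integer \(L\ge2\), and let \(n=Lk\). For a random ternary map of rate \(0.95/L\), with probability \(1-o(1)\) as \(k\to\infty\), every \(b\) satisfies
\[
\mm_{\theta_0}\bigl(\{x\in A_b:|x|=k\}\bigr)\le C(L).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:list} and Proposition~\ref{prop:halve} bound \(K(0.94/L,0)\) and \(K(1.4/L,1/2)\) in terms of \(L\). Let \(Z\subseteq A_b\cap V\) be a nonempty set of vectors of weight \(k\), and apply Lemma~\ref{lem:split} with \(\varepsilon=0.03/L\).

Since \(\sum_ip_i=k\), equation \eqref{eq:psi} bounds the first cost by \((10/11+0.03)/L<0.94/L\). Since \(|u|\le2k\), the second cost is at most \(1.4/L\). Thus \(O_L(|V(u)|^{1/2})\) pairs in \(\mathcal G\) have sum \(u\).

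Let \(D=\dim V\), and choose a set \(I\) of \(D\) coordinates such that restriction to \(I\) is a bijection from \(V_0\) to \(\F_2^I\). Then \(|V(u)|\le2^{|u_I|}\), so
\[
|Z|^2\le O_L(1)\sum_{u\in V_0}2^{|u_I|/2}=O_L(1)\,(1+\sqrt2)^D=O_L(1)\,|V|^{2\theta_0}.\qedhere
\]
\end{proof}

\section{Fourier concentration}\label{sec:6}

Put \(\omega=e^{2\pi\mathrm i/3}\). Orthogonality of ternary characters gives
\begin{equation}\label{eq:expand}
1_{A_b}(x)=\frac1M\sum_{j\in\F_3^m}\omega^{-j\cdot b}\prod_{i:\,x_i=1}\omega^{j\cdot\phi_i}.
\end{equation}
If \(b\) is uniform and independent of \(\phi\), the events \(x\in A_b\) are pairwise independent, each with probability \(1/M\). By Chebyshev's inequality, for any sets \(S\subseteq\{0,1\}^n\) with \(|S|/M\to\infty\),
\begin{equation}\label{eq:size}
\Pr\bigl(|A_b\cap S|\ge|S|/(2M)\bigr)=1-o(1).
\end{equation}

\subsection{Small support}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
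Thinness is Corollary~\ref{cor:dense}. By \eqref{eq:expand},
\[
\sum_{x\in A_b}w_x(\xi)=\frac1M\sum_j\omega^{-j\cdot b}\prod_{i=1}^n\bigl(1+\omega^{j\cdot\phi_i}(-1)^{\xi_i}\bigr).
\]
The term indexed by \(j\) vanishes unless \(\xi_i=0\) at every coordinate with \(j\cdot\phi_i=0\). Let \(z(j)\) be the number of these coordinates. For every \(b\), the support has measure at most \(\sum_j2^{-z(j)}\).

For \(j\ne0\), the values \(j\cdot\phi_i\) are independent and uniform in \(\F_3\), so \(\E\,2^{-z(j)}=(5/6)^n\). Also \(z(0)=n\). Since \(\ln(6/5)>0.182\),
\[
\E\sum_j2^{-z(j)}\le M(5/6)^n\le3e^{-0.006n}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Small \(L^1\) norm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let \(L\) be a large fixed integer and \(n=Lk\). Take a random ternary map of rate \(0.95/L\) and an independent uniform \(b\). Put
\[
A=\{x\in A_b:|x|=k\},\qquad f=\sum_{x\in A}w_x,\qquad N=\binom nk,\qquad p=\frac{40}{21}.
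\]
Let \(e_k\) be the elementary symmetric polynomial of degree \(k\), and define
\[
g_j(\xi)=\omega^{-j\cdot b}\,e_k\bigl(\omega^{j\cdot\phi_1}(-1)^{\xi_1},\ldots,\omega^{j\cdot\phi_n}(-1)^{\xi_n}\bigr).
\]
Let \(J\) contain one member of each pair \(\{j,-j\}\) with \(j\ne0\). Then \eqref{eq:expand} gives
\[
Mf=g_0+2\operatorname{Re}\sum_{j\in J}g_j,\qquad\|g_0\|_1\le\sqrt N.
\]

Fix \(\xi\). The variables \(g_j(\xi)\), \(j\in J\), are identically distributed and pairwise independent. Their law is invariant under multiplication by \(\omega\), so truncation by modulus leaves their mean equal to zero. Write \(a=(\E|g_j(\xi)|^p)^{1/p}\) and \(T=M^{1/p}a\). Estimating the parts of modulus greater than \(T\) in \(L^1\), and the remaining parts in \(L^2\), gives
\begin{equation}\label{eq:trunc}
\E\Bigl|\sum_{j\in J}g_j(\xi)\Bigr|\le Ma^pT^{1-p}+\bigl(Ma^pT^{2-p}\bigr)^{1/2}=2M^{1/p}a.
\end{equation}

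We next bound \(a\), uniformly in \(\xi\). For small complex \(z\),
\[
|1+z|^p=1+p\operatorname{Re}z+\tfrac{p(p-2)}4\operatorname{Re}z^2+\tfrac{p^2}4|z|^2+O(|z|^3).
\]
Averaging over \(z,\omega z,\omega^2z\) removes both real-part terms. Now \(e_k(\zeta)\) is the coefficient of \(z^k\) in \(\prod_i(1+z\zeta_i)\). Cauchy's formula on \(|z|=r\), Minkowski's inequality, and independence give
\[
a\le r^{-k}\exp\bigl(npr^2/4+O(nr^3)\bigr).
\]
Choose \(r^2=2/(pL)\), and use \(N\ge(n-k)^k/k!\ge(e(L-1))^k/(ek)\). We obtain
\[
a\le\sqrt{ekN}\,(p/2)^{k/2}\exp\bigl(O(k/\sqrt L)\bigr).
\]

We have \(M^{1/p-1/2}=M^{1/40}\le3e^{0.02375k}\), whereas \((p/2)^{k/2}\le e^{-0.0243k}\). For sufficiently large fixed \(L\), equation \eqref{eq:trunc} therefore yields
\[
\frac{\E\|f\|_1}{\sqrt{N/M}}\le M^{-1/2}+12\sqrt{ek}\,e^{-0.0005k}=o(1).
\]
By \eqref{eq:size}, Corollary~\ref{cor:sparse}, and Markov's inequality, there are nonempty sets \(A\) with \(\mm_{\theta_0}(A)\le C(L)\) and \(\|f\|_1=o(\|f\|_2)\). Place a sequence of them on disjoint coordinate blocks. Their union is not \(\Lambda(2)\), and it is \(\theta_0\)-thin by Lemma~\ref{lem:union}.
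\end{proof}

\section{A singular measure with thin spectrum}\label{sec:7}

An ordinary Riesz product pairs each new frequency with all the old ones, and so its spectrum contains large subspaces. The next lemma lets us imitate this multiplication while pairing each new frequency with only one old frequency.

\begin{lemma}[Localized increments]\label{lem:local}
There is an absolute constant \(C\) such that, for every \(r\ge1\) and \(\delta>0\), there are a finite set \(B\) with \(0\notin B\) and \(\mm_{3/4}(B)\le C\), a map \(\lambda:B\to\F_2^r\), and real coefficients \(a_x\) for which
\[
Q(u,\xi)=\sum_{x\in B}a_x\,w_{\lambda(x)}(u)\,w_x(\xi)\qquad(u\in\F_2^r)
\]
has the following properties. The function \(g=Q(0,\cdot)\) has a symmetric law, with \(\E g^2=1\) and \(\E g^4\le4\). For \(u\ne0\), we have \(\|Q(u,\cdot)\|_1\le\delta\).
\end{lemma}

\begin{proof}
Let \(n\) tend to infinity through multiples of \(5\cdot2^r\). Divide the coordinates into a set \(S_*\) of size \(0.4n\) and equal sets \(S_\ell\), \(\ell\in\F_2^r\), of total size \(0.6n\). Take a random ternary map of rate \(0.176\) and an independent uniform \(b\). For functions \(s_\ell:\{0,1\}^{S_\ell}\to\F_2\), define
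\[
F(u,\xi)=\sum_{x\in A_b}(-1)^{\sum_\ell(1+\ell\cdot u)\,s_\ell(x_{S_\ell})}\,w_x(\xi).
\]
Its dependence on \(u\) has the required form, with \(\lambda(x)=\sum_\ell s_\ell(x_{S_\ell})\,\ell\).

Suppose \(u\ne0\). Then \(1+\ell\cdot u=0\) for half the indices \(\ell\), so the sign does not depend on a set \(U\) of \(0.7n\) coordinates. Insert \eqref{eq:expand}. Each term is a product over \(U\) times a polynomial in the other variables with \(2^{0.3n}\) unimodular coefficients. Hence, for every choice of the \(s_\ell\),
\begin{equation}\label{eq:peak}
\|F(u,\cdot)\|_1\le\frac{2^{0.15n}}M\sum_j\prod_{i\in U}\E_{\xi_i}\bigl|1+\omega^{j\cdot\phi_i}(-1)^{\xi_i}\bigr|.
\end{equation}
A factor equals \(1\) if \(j\cdot\phi_i=0\), and \((1+\sqrt3)/2\) otherwise. The expectation of the right side over \(\phi\) is thus at most
\[
2^{n/2}\Bigl(\frac{2+\sqrt3}{3\sqrt2}\Bigr)^{0.7n}\le2^{n/2}e^{-0.089n}=o\bigl(\sqrt{2^n/M}\bigr).
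\]

Now consider \(u=0\). Call a quadruple of Boolean vectors \emph{matched} if its binary sum is zero and its restrictions to each \(S_\ell\) are equal in pairs. For independent uniformly random functions \(s_\ell\), the mean of \(\|F(0,\cdot)\|_4^4\) is the number of matched quadruples in \(A_b\). Those with a repeated member contribute at most \(3|A_b|^2\).

Three distinct Boolean vectors are affinely independent over \(\F_3\). Four distinct ones are therefore either affinely independent or satisfy, after reordering, \(x^1+x^2=x^3+x^4\) over \(\F_3\). This relation then holds over the integers, and it has six solutions in each coordinate. The two kinds of quadruple lie in \(A_b\) with probabilities \(M^{-4}\) and \(M^{-3}\). Outside \(S_*\), a matched quadruple has at most \(3^{2^r}4^{0.6n}\) possible restrictions. So the expected number of matched quadruples in \(A_b\) with distinct members is at most
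\begin{equation}\label{eq:matched}
3^{2^r}4^{0.6n}\Bigl(\frac{8^{0.4n}}{M^4}+\frac{3\cdot6^{0.4n}}{M^3}\Bigr)
=3^{2^r}\frac{4^n}{M^2}\Bigl(\frac{2^{0.4n}}{M^2}+\frac{3(3/2)^{0.4n}}M\Bigr)
=o\Bigl(\frac{4^n}{M^2}\Bigr).
\end{equation}
Here we used \(0.4\ln2<0.352\) and \(0.4\ln(3/2)<0.176\).

By Corollary~\ref{cor:dense}, equation \eqref{eq:size}, and Markov's inequality, for large \(n\) we can fix \(\phi\) and \(b\) so that the following all hold. The set \(A_b\) is nonempty with \(\mm_{3/4}(A_b)\le C\). The right side of \eqref{eq:peak} is at most \(\delta|A_b|^{1/2}\) for every \(u\ne0\). The count estimated in \eqref{eq:matched} is at most \(|A_b|^2\).

Then choose the \(s_\ell\) so that \(\|F(0,\cdot)\|_4^4\le4|A_b|^2\), and set
\[
Q=|A_b|^{-1/2}(-1)^{\xi_{n+1}}F,\qquad B=A_b\times\{1\}.
\]
The extra coordinate makes the law of \(g\) symmetric and excludes zero from \(B\).
\end{proof}

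\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Put \(f_0=1\) and \(\varepsilon_j=(j+64)^{-1/2}\). Suppose \(f_j\) is a function of the first \(r\ge1\) coordinates, denoted by \(u\), and that no later coordinate has been used. Take \(Q\) from Lemma~\ref{lem:local}, with \(\delta\sum_{a\in\F_2^r}|f_j(a)|\le4^{-j}\). Assign to each \(a\in\F_2^r\) a new block of variables \(\xi^a\), and define
\[
f_{j+1}=f_j(u)+\varepsilon_j\sum_{a\in\F_2^r}f_j(a)\,Q(u+a,\xi^a).
\]
Since \(0\notin B\), the sequence \((f_j)\) is a martingale with mean one. The spectra of the summands satisfy the hypotheses of Lemma~\ref{lem:union}. Hence the union \(E_1\) of the spectra of all the \(f_j\) is \(\frac34\)-thin.

Separating the term \(a=u\) gives
\begin{equation}\label{eq:mart}
f_{j+1}=f_j(u)\bigl(1+\varepsilon_jg(\xi^u)\bigr)+\Delta_j,\qquad\|\Delta_j\|_1\le4^{-j}.
\end{equation}
For every real \(t\),
\[
\frac{|1+t|+|1-t|}2\le1+t^4,\qquad
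\frac{|1+t|^{1/2}+|1-t|^{1/2}}2\le1-\frac{t^2}8+t^4.
\]
The first left side equals \(\max\{1,|t|\}\). For the second, use the binomial series when \(|t|\le1\), and the upper bound \(|t|^{1/2}\) when \(|t|>1\). Since \(g\) is symmetric, \(\E g^4\le4\), and \(\varepsilon_j^2\le1/64\), equation \eqref{eq:mart} gives
\begin{align*}
\|f_{j+1}\|_1&\le(1+4\varepsilon_j^4)\|f_j\|_1+4^{-j},\\
\E|f_{j+1}|^{1/2}&\le(1-\varepsilon_j^2/16)\,\E|f_j|^{1/2}+2^{-j}.
\end{align*}

As \(\sum\varepsilon_j^4<\infty\), the martingale is bounded in \(L^1\). It therefore converges weak\(^*\) to a signed measure \(\nu\), with \(\widehat\nu(0)=1\) and spectrum in \(E_1\). It also converges almost everywhere to the density of the absolutely continuous part of \(\nu\). As \(\sum\varepsilon_j^2=\infty\), we have \(\E|f_j|^{1/2}\to0\). By Fatou's lemma this density vanishes, so \(\nu\) is singular.

Finally, choose nonempty level sets from Theorem~\ref{thm:level} for a sequence \(n\to\infty\), and place the sets \(A_b\times\{1\}\) on disjoint blocks. Their union \(E_2\) is \(\frac34\)-thin by Lemma~\ref{lem:union}. For \(0<r<p\), H\"older's inequality shows that the corresponding nonzero polynomials satisfy
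\[
\|f\|_r\le e^{-(n/200)(1/r-1/p)}\|f\|_p.
\]
Thus \(E_2\) is not \(\Lambda(p)\) for any \(p>0\), and \(E_1\cup E_2\) has all the stated properties.
\end{proof}

\section{Large exponents, doubling, and a lower bound}\label{sec:8}

\subsection{Every exponent}

\begin{lemma}[Thinning a power]\label{lem:thin}
Let \(B\) be finite, let \(\theta>0\), and suppose \(1/|B|<\rho<1/\mm_\theta(B)\). There is \(C\) such that, for all large \(N\), some \(A\subseteq B^N\) has \(|A|\ge\frac12(\rho|B|)^N\) and \(\mm_\theta(A)\le C\).
\end{lemma}

\begin{proof}
Keep each point of \(B^N\) independently with probability \(\rho^N\). The size bound holds with probability \(1-o(1)\). Put \(\kappa=\rho\,\mm_\theta(B)<1\), and choose \(C\ge e\) with
\[
C2^{\theta D}\ln(1/\kappa)\ge(D+1)(1+\ln|B|)\qquad\text{for all }D\ge0.
\]
It suffices to consider affine subspaces spanned by points of \(B^N\). At most \(|B|^{N(D+1)}\) of these have dimension \(D\). For one such \(V\), set \(t=\lceil C2^{\theta D}\rceil\). Lemma~\ref{lem:product} gives
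\[
\Pr(|A\cap V|\ge t)\le\bigl(e\,|B^N\cap V|\,\rho^N/t\bigr)^t\le\kappa^{Nt}.
\]
The total failure probability is at most \(\sum_{D\ge0}e^{-N(D+1)}=o(1)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For \(q<8/3\), use part (3). Let \(q\ge8/3\), and let \(B\) be the standard basis of \(\F_2^d\). An affine subspace of dimension \(D\) contains at most \(D+1\) points of \(B\). Hence, for every \(d\),
\[
\mm_\theta(B)\le\max_{x>0}x2^{-\theta(x-1)}=\frac{2^\theta}{e\theta\ln2}=:c_\theta.
\]
Let \(\gamma_q\) be the \(L^q\) norm of a standard Gaussian, so \(\gamma_q^q=2^{q/2}\Gamma(\frac{q+1}2)/\sqrt\pi\). The bound \(\Gamma(y)\ge\sqrt{2\pi}\,y^{y-1/2}e^{-y}\) gives \(\gamma_q^2\ge(2/e)^{1/q}(q+1)/e\). Therefore
\[
\frac{\gamma_q^2}{c_{2/q}}\ge2\ln2\,\Bigl(1+\frac1q\Bigr)(2e)^{-1/q}.
\]
The right side increases with \(q\) and exceeds \(1.01\) at \(q=8/3\). We may thus choose \(\theta<2/q\) and \(\rho\) with \(\gamma_q^{-2}<\rho<1/c_\theta\).

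Put \(S=\sum_{x\in B}w_x\). By the central limit theorem and Khintchine's inequality, \(\|S\|_q/\sqrt d\to\gamma_q\). Fix \(d\) so large that \(\rho d>1\) and \(\rho\|S\|_q^2/d>1\). Take \(A\subseteq B^N\) from Lemma~\ref{lem:thin}, and let \(f=\sum_{x\in A}w_x\).

Permutations of the coordinates within the \(N\) factors preserve norms and act transitively on \(B^N\). The average of \(f\) over these permutations is \(|A|d^{-N}S^{\otimes N}\). Consequently
\[
\frac{\|f\|_q^2}{\|f\|_2^2}\ge|A|\Bigl(\frac{\|S\|_q}d\Bigr)^{2N}\ge\frac12\Bigl(\frac{\rho\|S\|_q^2}d\Bigr)^N\longrightarrow\infty.
\]
Place these sets on disjoint blocks and apply Lemma~\ref{lem:union}.
\end{proof}

As \(q\to\infty\), this argument allows \(\theta=(1/\ln2+o(1))/q\).

\subsection{Moderate doubling}

\begin{theorem}[Doubling without a dense subspace]\label{thm:doubling}
There are \(\eta>0\) and arbitrarily large finite sets \(A\) satisfying \eqref{eq:doubling}.
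\end{theorem}

\begin{proof}
Let \(B\) be the standard basis of \(\F_2^4\). Then \(|B+B|=7\) and
\[
\mm_{1/2}(B)=\max_{0\le D\le3}(D+1)2^{-D/2}=3/2.
\]
Take \(\rho=0.664\), so that \(3\rho/2<1\) and \((4\rho)^2>7\). By continuity, \(\rho\,\mm_\theta(B)<1\) for some \(\theta<1/2\). Lemma~\ref{lem:thin} gives sets \(A\subseteq B^N\) with bounded \(\mm_\theta(A)\) and \(|A|\ge\frac12(4\rho)^N\). Since \(|A+A|\le7^N\), any sufficiently small \(\eta\) works for all large \(N\).
\end{proof}

\subsection{What thinness does imply}\label{sec:8.3}

In this subsection entropies are in bits. We use \cite[Theorem 1.1]{Park} in the following form. For \(0<\alpha<1\) and independent copies \(X,X'\) of a random vector in \(\F_2^n\), there is a subspace \(G\) with
\[
\dim G\le2^{320/\alpha}H(X),\qquad(1-\alpha)H(X\bmod G)\le H(X+X')-H(X).
\]

\begin{proposition}\label{prop:positive}
For every nonempty \(A\subseteq\F_2^n\) and \(0<\alpha<1\),
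\[
|A+A|\ge\mm_\theta(A)^{-1}|A|^{2-\alpha-\theta2^{320/\alpha}}.
\]
\end{proposition}

\begin{proof}
Let \(X\) be uniform on \(A\), and choose \(G\) as above. Each coset of \(G\) contains at most \(\mm_\theta(A)|G|^\theta\) points of \(A\), so
\[
H(X\bmod G)\ge H(X)-\theta\dim G-\log_2\mm_\theta(A).
\]
Combine this with \(\log_2|A+A|\ge H(X+X')\ge(1-\alpha)H(X)+H(X\bmod G)\).
\end{proof}

Thus any power saving in the doubling of uniformly \(\theta\)-thin sets tends to zero with \(\theta\).

\section{Further questions}\label{sec:9}

The main remaining question is whether there is \(\theta>0\) such that every \(\theta\)-thin set is \(\Lambda(4)\), or even \(\Lambda(2)\). Theorem~\ref{thm:main} shows that such an exponent must be below \(1/2\) in the first case and below \(\theta_0\) in the second. Proposition~\ref{prop:positive} does not answer the question, because it loses a power of \(|A|\). More strongly, one can ask whether \((c/q)\)-thinness implies \(\Lambda(q)\) for an absolute constant \(c\). Section~\ref{sec:8} shows that \(c\) cannot exceed \(1/\ln2\).

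Corollary~\ref{cor:sparse} is unlikely to give the true exponent of its sets. Determining that exponent calls for a sharp bound on the number of Boolean vectors of given weight that lie both in a random ternary code and in an arbitrary binary subspace.

Finally, the ternary level sets have strong binary Fourier structure although they contain no binary subspace of large dimension. It would be interesting to know whether a structure theorem that admits linear constraints in other characteristics can account for every failure of the \(\Lambda(q)\) property in \(\F_2^\infty\).

\end{document}
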